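\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\lrt}{\mathsf{lrt}}
\newcommand{\seq}{\mathsf{seq}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\var}{Var}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Optimal risk concentration]{Convex constrained least squares under Gaussian designs: optimal risk concentration and exact laws}
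\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study least squares over a closed convex set $K\subset\R^n$ in the model $Y=X\mu_0+\xi\in\R^m$ with a Gaussian design. Han showed that the squared error is asymptotically $nr_n^2$, where $r_n$ solves a fixed point equation in the Gaussian sequence model. That theorem needs a non-degeneracy condition, and needs $r_n$ to be bounded and to exceed the parametric rate by a logarithmic factor. The optimal deviation bound was left open.

We prove a comparison inequality for the error itself: for every $K$ and $m$, its tails are bounded by an absolute constant times the corresponding tails in the sequence model. This gives the optimal deviation bound, and extends the risk characterization to the range $m^{-1}\ll r_n^2/\sigma^2\ll m^{1/2}$, which is sharp at both ends. Without the non-degeneracy condition the characterization still holds for some minimizer. If that condition fails by a fixed margin, it fails for other minimizers, whatever $K$ is. For Gaussian noise we also obtain an exact finite-sample identity for the law of the estimator, and limit laws for its error.
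\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $X\in\R^{m\times n}$ have i.i.d.\ $\cN(0,1/n)$ entries, let $K\subset\R^n$ be closed and convex, and let $\mu_0\in K$. We observe $Y=X\mu_0+\xi$, where the noise $\xi$ has level $\sigma>0$. A least squares estimator (LSE) is a solution $\hat\mu$ of
\begin{equation}\label{eq:lse}
\min_{\mu\in K}\|Y-X\mu\|^2.
\end{equation}
Its counterpart in the Gaussian sequence model with noise level $\omega$ is the projection $\hat\mu_K^{\seq}(\omega)=\Pi_K(\mu_0+\omega h)$, where $h\sim\cN(0,I_n)$. Following \cite{Han}, put
\[
\err(\omega)=\|\hat\mu_K^{\seq}(\omega)-\mu_0\|^2,\qquad
\lrt(\omega)=\|\omega h\|^2-\|\mu_0+\omega h-\hat\mu_K^{\seq}(\omega)\|^2,
\]
and let $r_n>0$ solve
\begin{equation}\label{eq:fp}
\E\,\err(\omega(r))=nr^2,\qquad\text{where }\omega(r)=\sqrt{n(r^2+\sigma^2)/m}.
\end{equation}
Write $\omega_n=\omega(r_n)$ and
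\[
\theta_n=\frac{\E\,\lrt(\omega_n)-\E\,\err(\omega_n)}{2n\sigma^2}\ge0.
\]
The main theorem of Han \cite[Theorem 2.2]{Han} involves a logarithmic factor $\mathfrak L_n$ with $\log\log(16n)\le\mathfrak L_n\lesssim\log(en)$. For fixed $\sigma$ it assumes
\[
\text{(R1)}\quad r_n\lesssim1\ \text{ and }\ m\gg\mathfrak L_n,\qquad\qquad
\text{(R2)}\quad\limsup\nolimits_n\theta_n<1,
\]
and concludes that $n^{-1}\|\hat\mu-\mu_0\|^2=(1+o_P(1))r_n^2+O_P(\mathfrak L_n/m)$. It gives no rate. The discussion after that theorem leaves open the optimal bound on the probability of a relative deviation $\epsilon$.

The proof in \cite{Han}, like those in \cite{OTH,TAH}, uses the convex Gaussian min-max theorem (CGMT), which compares optimal values. Moving a minimizer by $\epsilon$ changes the value by about $\epsilon^2$. This method therefore produces exponents of order $m\epsilon^4$, and hence accuracy $m^{-1/4}$; see \cite{MM,CMW} for the Lasso. Dimension-free bounds based on Gordon's theorem, which also cover interpolating estimators, are given in \cite{ZKSS}.

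More is known for particular estimators. Sparse and robust regression are analyzed non-asymptotically by approximate message passing in \cite{LW}. The error of the Lasso is determined up to constants in \cite{LS}. A central limit theorem for linear functionals of smooth ridge-regularized estimators is proved in \cite{Lou}. We know of no earlier result that locates the error of \eqref{eq:lse} to accuracy $m^{-1/2}$ for general $K$.

\subsection{Risk comparison}

We compare errors directly. Suppose for the moment that the noise is Gaussian and that \eqref{eq:lse} has a unique solution. Theorem \ref{thm:comp} then says that for all $r>0$,
\begin{align*}
\Prob\big(\|\hat\mu-\mu_0\|^2>nr^2\big)&\le4\,\Prob\big(\err(\omega(r))\ge nr^2\big),\\
\Prob\big(\|\hat\mu-\mu_0\|^2<nr^2\big)&\le4\,\Prob\big(\err(\omega(r))\le nr^2\big).
\end{align*}
The theorem also covers multiple minimizers and arbitrary noise. The right sides are controlled by concentration in the sequence model, which is well understood \cite{Cha,vdGW}. We obtain the following.
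\begin{itemize}
\item A relative deviation $\epsilon$ from $r_n$ has probability at most
\[
C\exp\Big(-\frac{\epsilon^2\,m\,r_n^2\,\sigma^4}{C(r_n^2+\sigma^2)^3}\Big)
\]
(Theorem \ref{thm:conc}). Neither $n$ nor $\mathfrak L_n$ appears.
\item Condition (R1) can be replaced by $m\to\infty$ and $r_n^2/\sigma^2\ll\sqrt m$. Apart from the boundary case $\theta_n\approx1$, (R2) is necessary for all minimizers to have the same risk. This holds for every $K$ (Theorem \ref{thm:asymp}); in \cite{Han} necessity is shown through one example.
\item For Gaussian noise, a sequence model estimator with a self-consistent noise level has exactly the law of the LSE mixed over the sample size (Theorem \ref{thm:exact}). Limit laws for the error follow (Theorem \ref{thm:limit}).
\end{itemize}

\subsection{Examples}

Non-negative least squares shows that the exponent above is optimal up to a constant, for small and large $r_n/\sigma$ alike. For the same estimator we derive a central limit theorem for $\|\hat\mu-\mu_0\|^2$ in the proportional regime, with an explicit variance.

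\subsection{Proof techniques}

For a polytope $K$ we compute, face by face, the joint law of the LSE and its normal vector. It has an explicit density with respect to measures that also describe the sequence model. The divergence theorem gives a recursion in $m$ for the distribution function of the error. The increments of this recursion are weights in a mixture of chi distributions defined by the sequence model. Interpolating minimizers are handled through a random vertex of the solution set. A separate monotonicity argument removes the assumption of Gaussian noise.

Face decompositions and chi-bar-squared mixtures come from conic integral geometry. They are used for the noiseless problem in \cite{ALMT,MT,GNP}, and our recursion in steps of two is an analogue of the conic Crofton formula. The face computation is of Kac--Rice type; see \cite{AMS} for Kac--Rice calculations at the exponential scale in empirical risk minimization. The CGMT is used only in Theorem \ref{thm:asymp}.

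\subsection{Organization}

Section \ref{sec:theory} states the results and Section \ref{sec:ex} gives the examples. Section \ref{sec:poly} derives exact formulas for polytopes. Sections \ref{sec:main}--\ref{sec:exproof} contain the remaining proofs. The appendix states the results that we quote.

\subsection{Notation}

The letters $C,C_0$ denote absolute constants, and $C$ may change from line to line. The closed ball of radius $r$ about $0$ is $\ball(r)$, and $\ri$ is the relative interior. We write $\chi_j$ for a chi variable with $j$ degrees of freedom, with $\chi_0=0$. The density of $\chi_j^2$ is $f_j$, and $\varphi_j(p)=(2\pi)^{-j/2}e^{-\|p\|^2/2}$. Auxiliary random variables in the same formula are independent. Weak convergence is denoted by $\Rightarrow$.

\section{Theory}\label{sec:theory}

\subsection{Assumptions and further notation}

Throughout, $X,K,\mu_0,\sigma$ are as above. We consider two models for the noise:
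\begin{itemize}
\item[(G)] $\xi\sim\cN(0,\sigma^2I_m)$ is independent of $X$;
\item[(F)] $\xi$ is a fixed vector with $\|\xi\|^2=m\sigma^2$.
\end{itemize}
Any nonzero noise independent of $X$ reduces to (F) by conditioning.

Let $\delta_K=\lim_{\omega\to\infty}\E\,\err(\omega)/\omega^2$. Whenever $r_n$ appears we assume $K\ne\{\mu_0\}$ and $m>\delta_K$. This is exactly the condition for \eqref{eq:fp} to have a positive solution, and the solution is then unique.

Let $\hat r_-$ and $\hat r_+$ be the infimum and supremum of $\|\hat\mu-\mu_0\|/\sqrt n$ over all solutions of \eqref{eq:lse}. Both are $\infty$ if there is no solution. The solution set is closed and convex, so every finite value in $[\hat r_-,\hat r_+]$ is attained. Let
\[
\cE=\Big\{\inf_{\mu\in K}\|Y-X\mu\|>0\Big\}.
\]
On $\cE$ there is almost surely at most one solution (Lemma \ref{lem:unique}), so that $\hat r_-=\hat r_+$.

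\subsection{Abstract results}

\begin{theorem}\label{thm:comp}
Under (G), for all $m,n\ge1$ and $r>0$,
\begin{align}
\Prob(\hat r_->r)&\le4\,\Prob\big(\err(\omega(r))\ge nr^2\big),\label{eq:up}\\
\Prob(\hat r_+<r)&\le4\,\Prob\big(\err(\omega(r))\le nr^2\big).\label{eq:low}
\end{align}
Under (F) the same holds with $C_0$ in place of $4$, and with $(1+m^{-1/2})r$ in place of $r$ on the right side of \eqref{eq:low}.
\end{theorem}

Define
\[
s(r)=\frac r{\sqrt{r^2+\sigma^2}},\quad s(\infty)=1,\qquad
\rho_n=\sqrt{r_n^2+\sigma^2},\qquad
\fN_n=\frac{\sqrt m\,r_n\sigma^2}{\rho_n^3}.
\]

\begin{theorem}\label{thm:conc}
Assume (G) or (F).
\begin{enumerate}
\item For $t\ge0$, with probability at least $1-Ce^{-t^2/2}$,
\[
s(\hat r_-)\le s(r_n)+\frac t{\sqrt m}\qquad\text{and}\qquad s(\hat r_+)\ge s(r_n)-\frac{t+2}{\sqrt m}.
\]
\item For $\epsilon\in(0,1)$, with probability at least $1-C\exp(-\epsilon^2\fN_n^2/C)$, problem \eqref{eq:lse} has a solution with
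\[
\Big|\frac{\|\hat\mu-\mu_0\|}{\sqrt n\,r_n}-1\Big|\le\epsilon.
\]
\item If $\theta_n\le1-\epsilon$, the event in (2) may also be required to make this solution the only one.
\end{enumerate}
\end{theorem}

We have $\fN_n\to\infty$ exactly when $m^{-1}\ll r_n^2/\sigma^2\ll m^{1/2}$. If $r_n\lesssim\sigma$ and $m\to\infty$, part (1) gives a solution with $\|\hat\mu-\mu_0\|/\sqrt n=r_n+O_P(\sigma/\sqrt m)$. Proposition \ref{prop:sharp} shows that the exponent in (2) is optimal.

The next theorem treats near minimizers and the role of (R2). All parameters may depend on $n$.

\begin{theorem}\label{thm:asymp}
Let $\xi$ be independent of $X$, with $\|\xi\|^2/(m\sigma^2)\to1$ in probability. Suppose that $m\to\infty$ and $r_n^2/\sigma^2\ll\sqrt m$.
\begin{enumerate}
\item Suppose that $\limsup_n\theta_n<1$. Let $\hat\mu\in K$ minimize $m^{-1}\|Y-X\mu\|^2$ up to an additive error $o_P(r_n^2\sigma^4/\rho_n^4)$. Then for every sequence $L_n\to\infty$,
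\[
n^{-1}\|\hat\mu-\mu_0\|^2=r_n^2+o_P\big(r_n^2+L_n\sigma^2/m\big).
\]
\item Suppose that $\theta:=\liminf_n\theta_n>1$ and $r_n^2/\sigma^2\gg1/m$. Fix $(2\theta-1)^{-1/2}<\alpha<\alpha'<1$. With probability tending to one, the minimum in \eqref{eq:lse} is zero, $\hat r_-\le\alpha r_n$, and $\hat r_+\ge\alpha'r_n$.
\end{enumerate}
\end{theorem}

Part (1) with $L_n=\mathfrak L_n$ contains \cite[Theorem 2.2]{Han}.

\subsection{Exact laws and fluctuations}

For $z>0$, the random equation $z^2\omega^2=n\sigma^2+\err(\omega)$ has at most one root $\omega>0$, by (A1) in the appendix. Let $\tilde\mu(z)=\hat\mu_K^{\seq}(\omega)$ at this root. With an independent $h_0\sim\cN(0,1)$, put
\[
\zeta=\sup_{\mu\in K}\frac{(\ip h{\mu-\mu_0}+\sqrt n\,\sigma h_0)_+}{\sqrt{\|\mu-\mu_0\|^2+n\sigma^2}}.
\]
We write $\Prob_m$ to display the sample size, and set $\mathsf P_m(r)=\Prob_m(\cE,\ \hat r_-\le r)$. An event involving $\hat\mu$ or $\tilde\mu(z)$ includes the requirement that this point exists.

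\begin{theorem}\label{thm:exact}
Under (G), for all $z>0$ and all Borel sets $S\subset\R^n$,
\begin{equation}\label{eq:exact}
\Prob\big(\tilde\mu(z)\in S,\ \zeta<z\big)=\sum_{m\ge1}f_{m+1}(z^2)\,\Prob_m(\hat\mu\in S,\ \cE).
\end{equation}
Moreover, for $r\ge0$,
\begin{equation}\label{eq:parity}
\mathsf P_m(r)\le\mathsf P_{m+2}(r),\qquad
\Big|\sum_{m\ge1}(-1)^mf_{m+1}(z^2)\,\mathsf P_m(r)\Big|\le\frac{\sqrt{r^2+\sigma^2}}{\sigma z}.
\end{equation}
\end{theorem}

Since $f_{m+1}(z^2)$ is a multiple of $z^{m-1}e^{-z^2/2}$, identity \eqref{eq:exact} determines the law of $\hat\mu$ on $\cE$ for each $m$.

\begin{theorem}\label{thm:limit}
Assume (G), $m\to\infty$, $\limsup_n\theta_n<1$ and $s(r_n)\to\mathsf s\in[0,1)$. Suppose that, for some random variable $U$ and some constant $\kappa$,
\begin{equation}\label{eq:seqlimit}
\omega_n^{-1}\Big\{\err^{1/2}\big((1+v/\sqrt m)\,\omega_n\big)-\sqrt n\,r_n\Big\}\Rightarrow U+\kappa v\qquad\text{for each }v\in\R.
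\end{equation}
Then $0\le\kappa\le\mathsf s$, and $\omega_n^{-1}(\|\hat\mu-\mu_0\|-\sqrt n\,r_n)\Rightarrow T$. The law of $T$ is the unique one for which
\begin{equation}\label{eq:deconv}
(1-\kappa\mathsf s)\,T+\kappa N/\sqrt2\overset d=U,\qquad N\sim\cN(0,1)\text{ independent of }T.
\end{equation}
If $\mathsf s=0$, it suffices to assume \eqref{eq:seqlimit} at $v=0$, and then $T\overset d=U$.
\end{theorem}

The case $\mathsf s=0$ includes the parametric regime $r_n^2\asymp\sigma^2/m$, where the error need not concentrate.

We prove Theorems \ref{thm:exact} and \ref{thm:limit} only for Gaussian noise. When the data are interpolated, we do not determine $\hat r_+$.

\section{Examples}\label{sec:ex}

In this section $K=\R_+^n$ and (G) holds, so $\delta_K=n/2$.

\begin{proposition}\label{prop:sharp}
Let $\mu_0=0$ and $m>n/2$. Then $\theta_n=0$ and $r_n^2/\sigma^2=n/(2m-n)$. For $0<\epsilon\le1/4$,
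\[
\Prob\big(\cE,\ \hat r_+<(1-\epsilon)r_n\big)\ge C^{-1}\exp(-C\epsilon^2\fN_n^2).
\]
\end{proposition}

Here $r_n^2/\sigma^2$ ranges from $1/(2m-1)$ to $2m-1$. In particular, the risk characterization fails in this example whenever $r_n^2/\sigma^2\lesssim1/m$ or $r_n^2/\sigma^2\gtrsim\sqrt m$, although (R2) holds.

\begin{proposition}\label{prop:clt}
Fix $u\ge0$, $\sigma>0$ and $\delta>1/2$. Let $\mu_0=(u,\dots,u)$ and $m=\delta n$, so that $\omega=\omega_n$ does not depend on $n$. Put $W=\max(h_1,-u/\omega)$ and $a=\E[h_1^2;\,h_1>-u/\omega]$. If $\Prob(h_1>-u/\omega)<\delta$, which always holds when $\delta\ge1$, then
\[
\frac{\|\hat\mu-\mu_0\|^2-nr_n^2}{\sqrt n}\Rightarrow
\cN\Big(0,\ \omega^4\,\frac{\var(W^2)-2a^2/\delta}{(1-a/\delta)^2}\Big).
\]
\end{proposition}

\section{Exact formulas for polytopes}\label{sec:poly}

In all proofs we use the normalization
\[
G=\sqrt nX,\qquad \cK=\frac{K-\mu_0}{\sqrt n},\qquad e(\tau)=\|\Pi_\cK(\tau h)\|,\qquad \tau(r)=\sqrt{\frac{r^2+\sigma^2}m}.
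\]
Then $\hat w=(\hat\mu-\mu_0)/\sqrt n$ minimizes $\|\xi-Gw\|$ over $\cK\ni0$, and $\err(\omega(r))=n\,e(\tau(r))^2$. Put also
\[
d=n+1,\qquad D=\cK\times\{\sigma\}\subset\R^d,\qquad A=[G,\,-\xi/\sigma],\qquad\bar h=(h,h_0).
\]
The point $\hat x=(\hat w,\sigma)$ minimizes $\|Ax\|$ over $D$. Under (G), $A$ is a standard Gaussian matrix.

\emph{In this section $\cK$ is a compact polytope containing $0$, and (G) holds.}

\subsection{Face measures}

For a nonempty face $F$ of $D$, including $D$ itself, let $L_F$ be the linear space parallel to $F$, and let $N_F\subset L_F^\perp$ be the normal cone. Write $x\in\aff F$ as $x=a+u$, with $a\in L_F^\perp$ and $u\in L_F$. Then $a$ depends only on $F$, and $\|a\|\ge\sigma$. For $p\in L_F^\perp$ set
\[
c=\frac{\|a\|^2}{\|x\|^2},\qquad y=-\frac{\ip xp}{\|x\|}=-\frac{\ip ap}{\|x\|}.
\]
We regard $a,u,c,y$ as functions on the disjoint union of the sets $\ri F\times N_F$. Let $\Lambda_k$ be the sum, over faces of dimension $k$, of the Lebesgue measure of $\aff F\times L_F^\perp$ restricted to $\ri F\times N_F$. Define
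\[
dM_k=\|x\|^{-k}\varphi_d(p)\,d\Lambda_k.
\]
These measures vanish for $k>n$, and $c=1$ under $M_0$. Since $a\ne0$ and $D$ is compact, the image of $M_k$ under $y$ has a bounded density.

For $t>0$ let $x_t=\Pi_D(\bar h/t)=(\Pi_\cK(h/t),\sigma)$ and $p_t=\bar h-tx_t$. The cells $t\ri F+N_F$ partition $\R^d$. On each cell, $\bar h\mapsto(x_t,p_t)$ is the inverse of $(x,p)\mapsto tx+p$, which has Jacobian $t^{\dim F}$. Hence
\begin{equation}\label{eq:steiner}
\int\phi(x_t,p_t)\,d\bar h=\sum_kt^k\int\phi\,d\Lambda_k,\qquad
\E\phi(x_t,p_t)=\sum_k\int\phi\;z^ke^{-z^2/2+zy}\Big|_{z=t\|x\|}dM_k.
\end{equation}
For fixed $\bar h$, the set of $t$ with $x_t\in\ri F$ is an interval, on which $x_t=a+\Pi_{L_F}\bar h/t$. So, apart from finitely many $t$,
\begin{equation}\label{eq:deriv}
\frac d{dt}\|x_t\|=-\frac{(1-c)\|x_t\|}t\le0,\qquad\frac d{dt}\big(t\|x_t\|\big)=c\|x_t\|>0.
\end{equation}

\begin{lemma}\label{lem:div}
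Let $\psi=\psi(\|x\|)$ and $q=q(y)$ be $C^1$ functions, with $q,q'$ of polynomial growth. Put $dB_k=-\psi'(\|x\|)\,\|x\|\,(1-c)\,dM_k$. For every $k\ge0$,
\begin{equation}\label{eq:div}
\int q\,dB_{k+1}=\int\psi\,\big[(k+1)cq-(1-c)yq'\big]\,dM_{k+1}+\int\psi\,\big[yq-cq'\big]\,dM_k.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi(x,p)=\psi(\|x\|)\|x\|^{-k-1}q(y)\varphi_d(p)$. The vector field $\bar h\mapsto\phi(x_t,p_t)x_t$ is Lipschitz, and it decays rapidly together with its derivative. Its divergence therefore integrates to zero. On the cell of a face of dimension $j$, the divergence is
\[
t^{-1}\big(j\phi+\ip{\nabla_x\phi}u\big)+\ip{\nabla_p\phi}a.
\]
By \eqref{eq:steiner} the integral is a polynomial in $t$. Its coefficient of $t^k$ gives
\[
\int\big[(k+1)\phi+\ip{\nabla_x\phi}u\big]\,d\Lambda_{k+1}+\int\ip{\nabla_p\phi}a\,d\Lambda_k=0.
\]
In the $x$-direction $u$, the derivatives of $\|x\|$ and $y$ are $(1-c)\|x\|$ and $-(1-c)y$. In the $p$-direction $a$, the derivatives of $y$ and $\varphi_d$ are $-c\|x\|$ and $y\|x\|\varphi_d$. Substituting these gives \eqref{eq:div}.
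\end{proof}

Let $I_j(y)=\int_0^\infty z^je^{-z^2/2+zy}\,dz$ and $\iota_j=I_j(0)$. Then $I_j'=I_{j+1}$ and $I_1-yI_0=1$. For $j\ge1$,
\begin{equation}\label{eq:I}
I_{j+1}-yI_j=jI_{j-1},\qquad\iota_j\iota_{j-1}=(j-1)!\sqrt{\pi/2},\qquad|S^j|=(2\pi)^{(j+1)/2}/\iota_j,
\end{equation}
where $|S^j|$ is the area of the unit sphere in $\R^{j+1}$. The density of $\chi_j$ is $z^{j-1}e^{-z^2/2}/\iota_{j-1}$.

Write $y^{[i]}=y^i/i!$ for $i\ge0$, and $y^{[i]}=0$ for $i<0$. For $m\ge0$ define the positive measures
\[
d\nu_m=2\iota_m\sum_kc\,y^{[m-1-k]}\one_{y>0}\,dM_k,\qquad
d\pi_m=\big(cI_{m+1}(y)-yI_m(y)\big)\one_{y<0}\,dM_m.
\]
In particular $\nu_0=0$, $d\nu_1=2\cdot\one_{y>0}\,dM_0$ and $d\pi_0=\one_{y<0}\,dM_0$.

\subsection{The law of the minimizers}\label{sec:law}

Almost surely $G$ has maximal rank on the linear space parallel to each face of $\cK$. Fix such a $G$ and any $\xi$ for which the optimal residual $v=\xi-G\hat w$ is nonzero. All minimizers lie in the face exposed by $G^\top v$, and $G$ maps the linear space of this face into $v^\perp$. So this face has dimension less than $m$, and $G$ is injective on it. Thus the minimizer is unique and lies in a face of dimension less than $m$.

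\begin{proposition}\label{prop:nu}
For measurable $\phi\ge0$, we have $\E_m[\phi(\hat x);\cE]=\int\phi(x)\,d\nu_m$.
\end{proposition}

\begin{proof}
Fix a face $F$ of dimension $k<m$, and let $L=L_F$. Let $x=a+u$ minimize $\|Ax\|$ over $\aff F$, and put $p=-A^\top Ax/\|Ax\|\in L^\perp$. By the optimality conditions, $\{\cE,\ \hat x\in\ri F\}$ is almost surely the event $\{x\in\ri F,\ p\in N_F\}$.

Condition on $A|_L$. The projection of $Aa$ onto $AL$ determines $u$, and its projection onto $(AL)^\perp$ is $Ax$. These two projections and the restriction of $A$ to $(L+\R a)^\perp$ are independent. It follows that $p$ is independent of $u$. Its coordinate along $a/\|a\|$ is distributed as $-\chi_{m-k}$, and its other coordinates in $L^\perp$ are independent standard Gaussians. That coordinate equals $-y/\sqrt c$, so the density of $p$ is
\[
(2\pi)^{(k+1)/2}\,\iota_{m-k-1}^{-1}\,(y/\sqrt c)^{m-k-1}\,\varphi_d(p)\,\one_{y>0}.
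\]
By (A3), $u$ is distributed as $\|a\|/\chi_{m-k+1}$ times a standard Gaussian vector of $L$. Its density is
\[
\int_0^\infty\Big(\frac\lambda{\sqrt{2\pi}\|a\|}\Big)^ke^{-\lambda^2\|u\|^2/(2\|a\|^2)}\,\frac{\lambda^{m-k}e^{-\lambda^2/2}}{\iota_{m-k}}\,d\lambda
=\frac{\iota_m\,c^{(m-k+1)/2}}{(2\pi)^{k/2}\,\iota_{m-k}\,\|x\|^k}.
\]
By \eqref{eq:I}, the product of the two densities is $2\iota_mc\,y^{[m-1-k]}\|x\|^{-k}\varphi_d(p)\one_{y>0}$. Now sum over $F$.
\end{proof}

\begin{proposition}\label{prop:pi}
For $\rho>0$,
\[
\Prob_m\big(\cE^c,\ \text{every minimizer has }\|\hat x\|<\rho\big)\le2\,\pi_m(\|x\|<\rho).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: a random vertex.} On $\cE^c$ the solution set is the polytope $D\cap\ker A$, which does not contain $0$. Let $g\sim\cN(0,I_d)$ be independent of $A$. Given $A$, the maximum of $\ip gx$ over this polytope is positive with probability at least $1/2$.

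Suppose that it is positive, and let $x$ be a maximizing vertex, with $x\in\ri F$. Almost surely $\dim F=m$. Indeed, $\ker A$ almost surely misses the faces of smaller dimension, and for a face of larger dimension $L_F\cap\ker A\ne\{0\}$.

Let $\tilde A$ be $A$ with the extra row $g^\top$, and let $\mathbf e$ be the last basis vector of $\R^{m+1}$. Then $\tilde Ax$ is a positive multiple of $\mathbf e$. By linear programming duality there is a unit vector $\vartheta$ with $\ip\vartheta{\mathbf e}>0$ and $p=\tilde A^\top\vartheta\in N_F$. Thus $\vartheta$ is normal to $\tilde AL_F$, and $\ip pa=\ip px>0$.

For each face $F$ of dimension $m$, we therefore define a pair $(x,p)$ as follows. Let $p=\tilde A^\top\vartheta$, where $\vartheta$ is the unit normal to $\tilde AL_F$ with $\ip pa>0$. Let $x$ be the point of $\aff F$, if there is one, with $\tilde Ax\in(0,\infty)\mathbf e$. By a union bound over $F$, it suffices to show that $(x,p)$ has the subprobability density
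\begin{equation}\label{eq:pidens}
\big(cI_{m+1}(y)-yI_m(y)\big)\,\|x\|^{-m}\varphi_d(p)\,\one_{y<0}.
\end{equation}

\textbf{Step 2: the density.} Write $L=L_F$. By rotation invariance we may take $\mathbf e$ uniform on $S^m$ and independent of $\tilde A$. The hyperplane $\tilde A(\aff F)$ is at distance $\ip px=|y|\|x\|$ from the origin. Radial projection shows that, given $\tilde A$, the density of $x$ is
\[
\frac{J\,|y|\,\|x\|}{|S^m|\,\|\tilde Ax\|^{m+1}},\qquad J=\det\big(\tilde A|_L^\top\,\tilde A|_L\big)^{1/2}.
\]
The vector $p$ has density $2\varphi_{d-m}(p)$ on the half-space $\ip pa>0$ of $L^\perp$. It is independent of the pair formed by $\tilde A|_L$ and the projection of $\tilde Aa$ onto $\tilde AL$.

Fix $x=a+u$ with $u\neq0$. Gram--Schmidt, started from $u$, gives $J=\chi_{m+1}\chi_m\cdots\chi_2$ and $\|\tilde Au\|=\|u\|\chi_{m+1}$. We have $\E[\chi_m\cdots\chi_2]=\iota_m$, and for $H\ge0$,
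\[
\E[\chi_{m+1}H(\chi_{m+1})]=(\iota_{m-1}/\iota_m)\,\E[\chi_m^2H(\chi_m)].
\]
With $g',g''\sim\cN(0,I_m)$, it follows that
\begin{align*}
\E\big[J\|\tilde Ax\|^{-m-1}\mid p\big]
&=\iota_{m-1}\,\E\frac{\|g'\|^2}{\big(y^2\|x\|^2+\big\|\,\|u\|g'+\|a\|g''\big\|^2\big)^{(m+1)/2}}\\
&=\frac{\iota_{m-1}}{\|x\|^{m+1}}\,\E\frac{cm+(1-c)\chi_m^2}{(y^2+\chi_m^2)^{(m+1)/2}}.
\end{align*}
For the last equality we conditioned on $\|u\|g'+\|a\|g''$. By \eqref{eq:I}, the density of $(x,p)$ on $\{y<0\}$ is
\begin{equation}\label{eq:pidens2}
\|x\|^{-m}\varphi_d(p)\,(m-1)!\,|y|\;\E\frac{cm+(1-c)\chi_m^2}{(y^2+\chi_m^2)^{(m+1)/2}}.
\end{equation}

\textbf{Step 3: two integrals.} For $y<0$ we claim that
\[
(m-1)!\,\E\frac{|y|}{(y^2+\chi_m^2)^{(m+1)/2}}=I_{m-1}(y),\qquad
(m-1)!\,\E\frac{\chi_m^2}{(y^2+\chi_m^2)^{(m+1)/2}}=I_m(y).
\]
The Cauchy density $2|S^m|^{-1}|y|(y^2+\|v\|^2)^{-(m+1)/2}$ on $\R^m$ has characteristic function $e^{y\|\cdot\|}$. Its integral against $e^{-\|v\|^2/2}$ therefore equals $\E e^{y\chi_m}=I_{m-1}(y)/\iota_{m-1}$. With \eqref{eq:I}, this is the first identity.

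The left side of the second identity equals $m!\,\E(y^2+\chi_{m+2}^2)^{-(m+1)/2}$. By the first identity for $m+2$, its derivative in $y$ is $I_{m+1}=I_m'$. Both sides vanish as $y\to-\infty$, so the claim holds.

Finally $cmI_{m-1}-(1-c)yI_m=cI_{m+1}-yI_m$ by \eqref{eq:I}. Hence \eqref{eq:pidens2} equals \eqref{eq:pidens}.
\end{proof}

\subsection{A recursion in the sample size}

Let $R$ be an independent random radius whose density is continuous and compactly supported in $(\sigma,\infty)$. Take $\psi(\rho)=\Prob(R>\rho)$ in Lemma \ref{lem:div}, so that $B_k\ge0$. Write $\nu_m(\psi)=\int\psi(\|x\|)\,d\nu_m$, and similarly for $\pi_m$. Define
\[
t^*=\inf\{t>0:\|x_t\|\le R\},\qquad Z=t^*R.
\]
By \eqref{eq:deriv},
\begin{equation}\label{eq:Z}
\{Z\le\sqrt m\}=\big\{\|x_{\sqrt m/R}\|\le R\big\}.
\end{equation}

Given $\bar h$, the distribution function of $t^*$ is $\psi(\|x_t\|)$. Its density on $(0,\infty)$ is $-\psi'(\|x_t\|)(1-c)\|x_t\|/t$, and $R=\|x_{t^*}\|$ when $t^*>0$. Apply \eqref{eq:steiner} and substitute $z=t\|x\|$. On $\{Z>0\}$, the law of $(Z,x_{t^*},p_{t^*})$ is then
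\begin{equation}\label{eq:Zlaw}
\sum_{k\ge1}z^{k-1}e^{-z^2/2+zy}\,dz\,dB_k.
\end{equation}
Letting $t\downarrow0$ in \eqref{eq:steiner} gives $\Prob(Z=0)=\int\psi\,dM_0$.

Put $b_0=\int_{y>0}\psi\,dM_0$ and $b_0'=\int_{y<0}\psi\,dM_0$. For $j\ge1$ put
\[
b_j=\iota_{j-1}\sum_{k\ge1}\int_{y>0}y^{[j-k]}\,dB_k,\qquad b_j'=\int_{y<0}I_{j-1}(y)\,dB_j.
\]
On $\{y>0\}$, expand $e^{zy}$ in \eqref{eq:Zlaw} as a power series. On $\{y<0\}$, the factor $e^{zy}$ decreases in $z$. We see that the law of $Z$ is a mixture over $j\ge0$. It gives weight $b_j$ to the law of $\chi_j$, and weight $b_j'$ to a law that is stochastically no larger. By (A4),
\begin{equation}\label{eq:median}
\sum_{j\le m}(b_j+b_j')\le2\,\Prob(Z\le\sqrt m),\qquad\sum_{j>m}b_j\le2\,\Prob(Z>\sqrt m).
\end{equation}

\begin{lemma}\label{lem:rec}
For each $j\ge1$ there is $\beta_j\ge0$ such that
\begin{align}
\nu_{j+1}(\psi)-\nu_{j-1}(\psi)&=2(b_j+\beta_j),\label{eq:rec1}\\
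\pi_j(\psi)-\pi_{j-1}(\psi)&=b_j'-\beta_j,\label{eq:rec2}\\
\nu_{j-1}(1-\psi)-\nu_{j+1}(1-\psi)&\le2b_j.\label{eq:rec3}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta=\eta_\epsilon(y)$ be a nondecreasing $C^1$ function, equal to $0$ for $y\le0$ and to $1$ for $y\ge\epsilon$. Since $y$ has a bounded density, each $\int\eta'\,dM_k$ is bounded in $\epsilon$. Let $\epsilon\downarrow0$ along a sequence for which $\iota_{j-1}\int\psi c\,\eta'\,dM_{j-1}$ converges, and call the limit $\beta_j$. Terms that contain $\eta'$ together with a positive power of $y$ tend to zero.

Apply \eqref{eq:div} with $q=\eta\,y^{[j-1-k]}$, and sum over $0\le k\le j-1$. On the right side, the coefficient of $\psi\eta\,dM_k$ is
\[
\big\{kc-(1-c)(j-k)+(j-k)\big\}y^{[j-k]}-c\,y^{[j-2-k]}=c\,\big(j\,y^{[j-k]}-y^{[j-2-k]}\big).
\]
This includes $k=0$, where $c=1$. The only surviving term with $\eta'$ is $-\int\psi c\,\eta'\,dM_{j-1}$. In the limit,
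\[
\frac{b_j}{\iota_{j-1}}=\frac{j\,\nu_{j+1}(\psi)}{2\iota_{j+1}}-\frac{\nu_{j-1}(\psi)}{2\iota_{j-1}}-\frac{\beta_j}{\iota_{j-1}}.
\]
Since $\iota_{j+1}=j\iota_{j-1}$, this is \eqref{eq:rec1}. Replacing $\psi$ by $1-\psi$ changes the sign of $B_k$, and replaces $\beta_j$ by another nonnegative number. This gives \eqref{eq:rec3}.

For \eqref{eq:rec2}, apply \eqref{eq:div} with $k=j-1$ and $q=(1-\eta)I_{j-1}$. The left side tends to $b_j'$. By \eqref{eq:I}, the coefficient of $\psi(1-\eta)\,dM_j$ is
\[
jcI_{j-1}-(1-c)yI_j=cI_{j+1}-yI_j.
\]
The coefficient of $\psi(1-\eta)\,dM_{j-1}$ is $-(cI_j-yI_{j-1})$. The surviving term with $\eta'$ is $\int\psi c\,\eta'I_{j-1}\,dM_{j-1}$, which tends to $\beta_j$.
\end{proof}

\begin{proposition}\label{prop:poly}
For $r>0$,
\[
\Prob(\hat r_+<r)\le4\,\Prob\big(e(\tau(r))\le r\big),\qquad
\Prob(\cE,\ \hat r_->r)\le4\,\Prob\big(e(\tau(r))\ge r\big).
\]
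\end{proposition}

\begin{proof}
Write $\hat\rho_\pm=(\hat r_\pm^2+\sigma^2)^{1/2}$ and $\beta_0=0$. Recall that $\nu_0=0$, $\nu_1(\psi)=2b_0$ and $\pi_0(\psi)=b_0'$. Summing \eqref{eq:rec1} and \eqref{eq:rec2} gives
\[
\nu_m(\psi)\le2\sum_{j\le m}(b_j+\beta_j),\qquad\pi_m(\psi)=\sum_{j\le m}(b_j'-\beta_j).
\]
By Propositions \ref{prop:nu} and \ref{prop:pi} and by \eqref{eq:median},
\begin{equation}\label{eq:Rlow}
\Prob(\hat\rho_+<R)\le\nu_m(\psi)+2\pi_m(\psi)\le2\sum_{j\le m}(b_j+b_j')\le4\,\Prob(Z\le\sqrt m).
\end{equation}

Next let the sample size $j$ tend to infinity with $D$ fixed. Then $A^\top A/j\to I_d$, and $\|A\hat x\|\le\|A(0,\sigma)\|$ forces $\|\hat x\|\to\sigma$. Hence $\nu_j(1-\psi)\to0$. Summing \eqref{eq:rec3} over $j=m+1,m+3,\dots$ gives
\begin{equation}\label{eq:Rup}
\Prob(\cE,\ \hat\rho_-\ge R)=\nu_m(1-\psi)\le2\sum_{j>m}b_j\le4\,\Prob(Z>\sqrt m).
\end{equation}

By \eqref{eq:deriv}, the event $\{\|x_{\sqrt m/\rho}\|\le\rho\}$ increases with $\rho$. At $\rho=\sqrt{r^2+\sigma^2}$ it equals $\{e(\tau(r))\le r\}$. Take $R$ supported in $(\rho-\epsilon,\rho)$ in \eqref{eq:Rlow}, and in $(\rho,\rho+\epsilon)$ in \eqref{eq:Rup}. Then use \eqref{eq:Z} and let $\epsilon\downarrow0$.
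\end{proof}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:main}

\subsection{General convex sets}

Choose increasing polytopes $\cK_j\subset\cK$ that contain $0$ and whose union is dense in $\cK$. Then $\Pi_{\cK_j}\to\Pi_\cK$ pointwise. A superscript $(j)$ refers to the problem over $\cK_j$. Clearly $\cE\subset\cE^{(j)}$.

\begin{lemma}\label{lem:approx}
Fix $G$, $\xi$ and $r>0$. If $\hat r_->r$, then $\hat r_-^{(j)}>r$ for all large $j$. If $\hat r_+<r$, then $\hat r_+^{(j)}<r$ for all large $j$.
\end{lemma}

\begin{proof}
In the first case, some point of $\cK$ has a smaller objective than the minimum over $\cK\cap\ball(r)$. For large $j$, so does some point of $\cK_j$.

In the second case, some point of $\cK$ of norm less than $r$ has a smaller objective than the minimum over $\{w\in\cK:\|w\|=r\}$. For large $j$, so does some point of $\cK_j$ of norm less than $r$. By convexity, no point of norm at least $r$ is then optimal over $\cK_j$.
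\end{proof}

By Fatou's lemma, Proposition \ref{prop:poly} now holds for every closed convex $\cK\ni0$. This proves \eqref{eq:low}.

For \eqref{eq:up}, let $r'>r$ and $\cK'=\cK\cap\ball(r')$. If $\hat r_->r'$, the problem over $\cK'$ has a positive minimum, and all its minimizers have norm $r'$. Hence
\[
\Prob(\hat r_->r')\le4\,\Prob\big(\|\Pi_{\cK'}(\tau(r)h)\|\ge r\big)\le4\,\Prob\big(e(\tau(r))\ge r\big).
\]
The last step holds because the two projections agree when $e(\tau(r))<r$. Let $r'\downarrow r$. This proves the theorem under (G).

\subsection{Fixed noise}

The law of $\hat r_\pm$ for a fixed $\xi$ depends only on $\ell=\|\xi\|$. Fix the direction of $\xi$, and write $\hat r_\pm(\ell)$.

\begin{lemma}\label{lem:mono}
Let $\cK\ni0$ be a polytope. Then $\hat r_-(\ell)$ is stochastically nondecreasing in $\ell>0$, and $\hat r_+(\ell)/\ell$ is stochastically nonincreasing.
\end{lemma}

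\begin{proof}
\textbf{Step 1: reduction to one face.} Let $\ell^*$ be the largest $\ell\ge0$ for which $\xi\in G\cK$. If $\ell<\ell'\le\ell^*$ and $w$ is a minimizer at $\ell'$, then $(\ell/\ell')w$ is a minimizer at $\ell$. So both monotonicity statements hold pathwise on $(0,\ell^*]$.

For $\ell>\ell^*$ the minimizer $\hat w(\ell)$ is unique, by the start of Section \ref{sec:law}. By compactness it is continuous in $\ell$. The set of $\ell$ for which it lies in the relative interior of a given face is an interval, on which it is affine. Its limit as $\ell\downarrow\ell^*$ is a minimizer at $\ell^*$. Thus, at $\ell^*$, $\hat r_-$ can only jump up and $\hat r_+$ can only jump down.

Let $\Delta=\ell\ip{\hat w}{d\hat w/d\ell}$. On $(\ell^*,\infty)$, the derivatives of $\|\hat w\|^2$ and $\|\hat w\|^2/\ell^2$ are $2\Delta/\ell$ and $2(\Delta-\|\hat w\|^2)/\ell^3$. Compose these two functions with a smooth nondecreasing test function and integrate over $\ell$. It then suffices to show, for almost every $\ell$, that
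\begin{equation}\label{eq:drift}
0\le\E[\Delta\mid\hat w,\cE]\le\|\hat w\|^2.
\end{equation}

Fix a face $F$ of $\cK$ of dimension $k$, with $1\le k<m$; at vertices $\Delta=0$. Write $\aff F=a+L$ with $a\perp L$, and put
\[
V=GL,\qquad\xi_1=\Pi_V\xi,\qquad\gamma=\Pi_V(\xi-Ga),\qquad u=G_L^{-1}\gamma,
\]
where $G_L:L\to V$ is the restriction of $G$. On the event $\{\cE,\ \hat w\in\ri F\}$ we have $\hat w=a+u$ and $\Delta=\ip u{G_L^{-1}\xi_1}$. By the optimality conditions, this event is determined by $u$ and the $\sigma$-field $\mathcal F$ generated by $(V,\Pi_{V^\perp}G)$. On the event $u$ is bounded, and $\E\|G_L^{-1}\|<\infty$ because $k<m$. This justifies the expectations and the use of Fubini's theorem.

\textbf{Step 2: the conditional mean.} Given $\mathcal F$, the vector $\gamma\sim\cN(\xi_1,\|a\|^2I_V)$ is independent of $G_L$. Compose $G_L$ with the isometry of $V$ that fixes $\gamma$ and negates its orthogonal complement. This preserves $u$ and the conditional law of $G_L$. Therefore
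\[
\E[\Delta\mid\mathcal F,\gamma,u]=\|u\|^2\,\ip{\xi_1}\gamma/\|\gamma\|^2.
\]
If $a=0$, this equals $\|\hat w\|^2$.

Otherwise let $\alpha=\|u\|^2/(\|u\|^2+\|a\|^2)$. By (A3) and Bayes' formula, the density of $\gamma$ given $(\mathcal F,u)$ is proportional to
\[
\|\gamma\|^{m-k+1}\exp\Big(-\frac{\|\gamma\|^2}{2\|u\|^2}-\frac{\|\gamma-\xi_1\|^2}{2\|a\|^2}\Big).
\]
With $\gamma'\sim\cN(\alpha\xi_1,\alpha\|a\|^2I_V)$ and $i=m-k-1\ge0$, we get
\[
\E[\Delta\mid\mathcal F,u]=\|\hat w\|^2\,\frac{\E\big[\|\gamma'\|^i\ip{\alpha\xi_1}{\gamma'}\big]}{\E\|\gamma'\|^{i+2}}.
\]
The numerator is nonnegative, as one sees by pairing $\gamma'$ with $-\gamma'$. By Gaussian integration by parts, the denominator minus the numerator equals
\[
\E\big[\|\gamma'\|^i\ip{\gamma'}{\gamma'-\alpha\xi_1}\big]=\alpha\|a\|^2(k+i)\,\E\|\gamma'\|^i\ge0.
\]
This proves \eqref{eq:drift}.
\end{proof}

The number $c_0=\inf_m\Prob(\sqrt m\le\chi_m\le\sqrt m+1)$ is positive, by the central limit theorem. For a polytope, condition on $\|\xi\|$ under (G) and apply Lemma \ref{lem:mono}:
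\[
c_0\,\Prob_{\rm(F)}(\hat r_->r)\le\Prob_{\rm(G)}(\hat r_->r),\qquad
c_0\,\Prob_{\rm(F)}(\hat r_+<r)\le\Prob_{\rm(G)}\big(\hat r_+<(1+m^{-1/2})r\big).
\]
This proves the claim under (F) for polytopes, with $C_0=4/c_0$. Lemma \ref{lem:approx} and Fatou's lemma extend it to all $\cK$. \qed

\section{Remaining proofs for Section \ref{sec:theory}}\label{sec:rest}

Put $\tau_n=\tau(r_n)=\rho_n/\sqrt m$, and
\[
w^\circ=\Pi_\cK(\tau_nh),\qquad e_n=\|w^\circ\|,\qquad Q=\ip{\tau_nh-w^\circ}{w^\circ}=\frac{\lrt(\omega_n)-\err(\omega_n)}{2n}.
\]
The variable $e_n/\tau_n$ is a $1$-Lipschitz function of $h$, with second moment $m\,s(r_n)^2$. Its mean therefore lies in $[\sqrt m\,s(r_n)-1,\ \sqrt m\,s(r_n)]$, and $e_n=r_n+O_P(\tau_n)$. By (A2),
\begin{equation}\label{eq:moments}
\E e_n^2=r_n^2,\qquad\E Q=\theta_n\sigma^2,\qquad\var(e_n^2)\vee\var(Q)\le4\tau_n^2r_n^2.
\end{equation}
The optimality condition for the projection gives
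\begin{equation}\label{eq:support}
\tau_n\ip hw\le e_n\|w\|+Q\quad\text{for all }w\in\cK,\quad\text{with equality at }w=w^\circ.
\end{equation}

\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
On $\cE$, problem \eqref{eq:lse} almost surely has at most one solution.
\end{lemma}

\begin{proof}
Fix $\xi$ and an integer $j$. The function $G\mapsto\min_{w\in\cK\cap\ball(j)}\|\xi-Gw\|^2$ is locally Lipschitz, hence differentiable almost everywhere. At a point of differentiability its gradient equals $-2(\xi-Gw)w^\top$, for every minimizer $w$. All minimizers have the same residual. If it is nonzero, the gradient determines $w$. Now let $j$ vary.
\end{proof}

\begin{lemma}\label{lem:nonint}
Suppose that $\Gamma:=\sqrt m(1-\theta_n)\sigma^2/\rho_n^2\ge8$. Then $\E\zeta\le\sqrt m-\Gamma/2+2$. Under (G) or (F), $\Prob(\cE^c)\le2e^{-\Gamma^2/128}$.
\end{lemma}

\begin{proof}
We have $\zeta=\sup_{x\in D}\ip{\bar h}x_+/\|x\|$. By \eqref{eq:support} and Cauchy--Schwarz,
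\[
\zeta\le|h_0|+\tau_n^{-1}(e_n^2+Q^2/\sigma^2)^{1/2}.
\]
Since $0\le\theta_n<1$ and $r_n^2/\sigma^2\le\sqrt m/\Gamma$, \eqref{eq:moments} gives
\[
\frac{\E(e_n^2+Q^2/\sigma^2)}{\tau_n^2}\le m\,\frac{r_n^2+\theta_n^2\sigma^2}{\rho_n^2}+\frac{4r_n^2}{\sigma^2}\le m-\sqrt m\,(\Gamma-1/2).
\]
The bound on $\E\zeta$ follows.

Under (G), the function $\inf_{x\in D}\|Ax\|/\|x\|$ is $1$-Lipschitz in $A$ and vanishes on $\cE^c$. By (A5), its mean is at least $\sqrt m-1-\E\zeta\ge\Gamma/8$. Gaussian concentration gives $\Prob(\cE^c)\le e^{-\Gamma^2/128}$.

The event $\cE^c=\{\xi\in\overline{G\cK}\}$ persists when $\xi$ is shrunk, and $\Prob(\chi_m^2\le m)\ge1/2$. So passing to (F) costs at most a factor $2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conc}}

Note that $r/\tau(r)=\sqrt m\,s(r)$, and that $e(\tau)/\tau$ is nonincreasing by (A1).

Choose $r$ with $s(r)=s(r_n)+t/\sqrt m$. If there is none, the first inequality in (1) is trivial. The event $e(\tau(r))\ge r$ implies $e_n/\tau_n\ge\sqrt m\,s(r_n)+t$, which has probability at most $e^{-t^2/2}$.

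Next choose $r>0$ with $s(r)=s(r_n)-(t+2)/\sqrt m$, if possible. For $r'\in\{r,(1+m^{-1/2})r\}$ we have $s(r')\le s(r)+m^{-1/2}$. So $e(\tau(r'))\le r'$ implies $e_n/\tau_n\le\sqrt m\,s(r_n)-1-t$, which also has probability at most $e^{-t^2/2}$. Theorem \ref{thm:comp} now gives (1).

On $[0,2\rho_n]$ we have
\begin{equation}\label{eq:sprime}
s'(r)=\sigma^2(r^2+\sigma^2)^{-3/2}\ge\sigma^2/(12\rho_n^3).
\end{equation}
Thus (2) follows from (1) with $t+2=\epsilon\fN_n/12$. When $\epsilon\fN_n<24$ it is trivial for large $C$. Under the hypothesis of (3) we have $\Gamma\ge\epsilon\fN_n$, so Lemmas \ref{lem:unique} and \ref{lem:nonint} give the claim. \qed

\subsection{Proof of Theorem \ref{thm:asymp}}

Let $\sigma_\xi=\|\xi\|/\sqrt m$. By (A1), the solution of \eqref{eq:fp} at noise level $\sigma_\xi$ lies between $r_n$ and $r_n\sigma_\xi/\sigma$. It therefore equals $(1+o_P(1))r_n$.

In part (1) we may assume $L_n\le m$, and we put $\bar r=r_n\vee\sigma\sqrt{L_n/m}$. In part (2) we put $\bar r=r_n$. In both cases $\bar r\le\rho_n$, and
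\[
\bar\fN:=\sqrt m\,\bar r\sigma^2/\rho_n^3\to\infty,\qquad\tau_n\le\bar r/\bar\fN.
\]
Apply Theorem \ref{thm:conc}(1) conditionally on $\xi$, together with \eqref{eq:sprime}. With probability tending to one there is an exact minimizer $w_*$, and it can be chosen so that
\begin{equation}\label{eq:anchor}
\|w_*\|=r_n+o_P(\bar r).
\end{equation}
For $g\sim\cN(0,I_m)$, expanding the square shows that, uniformly in $r\ge0$,
\begin{equation}\label{eq:xig}
\|\xi-rg\|=\sqrt m\,(\sigma_\xi^2+r^2)^{1/2}+r\,O_P(1).
\end{equation}

(1) Define the convex function
\[
\Psi(r)=\sqrt m\,\big\{(\sigma_\xi^2+r^2)^{1/2}-(r_nr+\theta_n\sigma^2)/\rho_n\big\}.
\]
It is minimized at $r_n\sigma_\xi/\sigma=r_n+o_P(\bar r)$, with minimum $\Psi_*=\sqrt m(\sigma\sigma_\xi-\theta_n\sigma^2)/\rho_n$. With probability tending to one, $\Psi_*\asymp\sqrt m\sigma^2/\rho_n$, and $\Psi''\asymp\bar\fN/\bar r$ on $\{r\ge0:|r-r_n|\le\bar r/2\}$.

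Fix $\epsilon\in(0,1/2)$. Let $S_0=\cK\cap\ball(2\bar r)$ and $S_\epsilon=\{w\in\cK:|\|w\|-r_n|=\epsilon\bar r\}$. By \eqref{eq:moments}, \eqref{eq:support} and \eqref{eq:xig}, uniformly on $S_0$,
\[
\big\|\xi-\|w\|g\big\|-\ip hw\ge\Psi(\|w\|)-O_P(\bar r).
\]
At $w^\circ$, whose norm is $r_n+o_P(\bar r)$, the left side equals $\Psi(\|w^\circ\|)+O_P(\bar r)$.

Let $\Phi(S)=\min_{w\in S}\|\xi-Gw\|$, with $\Phi(\emptyset)=\infty$. Apply (A6) conditionally on $\xi$. With probability tending to one,
\[
\Phi(S_0)\le\Psi_*+o_P(\bar\fN\bar r),\qquad\Phi(S_\epsilon)\ge\Psi_*+\epsilon^2\bar\fN\bar r/C.
\]
Hence every point of $S_\epsilon$ exceeds the minimum of $m^{-1}\|\xi-Gw\|^2$ by at least a constant multiple of $\epsilon^2\bar r^2\sigma^4/\rho_n^4$.

Let $w$ be the near minimizer. By convexity, the segment from $w_*$ to $w$ cannot meet $S_\epsilon$, with probability tending to one. Together with \eqref{eq:anchor}, this gives $\|w\|=r_n+o_P(\bar r)$, which proves (1).

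(2) The bound on $\hat r_+$ follows from \eqref{eq:anchor}. Choose $\alpha_0\in((2\theta-1)^{-1/2},\alpha)$. With probability tending to one, $w=\alpha_0w^\circ$ belongs to $S=\cK\cap\ball(\alpha r_n)$. Use \eqref{eq:moments}, \eqref{eq:support}, \eqref{eq:xig} and the inequality $\sqrt b\le\{b/(\alpha_0\rho_n)+\alpha_0\rho_n\}/2$. They give
\[
\big\|\xi-\|w\|g\big\|-\ip hw\le\frac{\alpha_0\sqrt m}{2\rho_n}\Big(\frac{\sigma_\xi^2}{\alpha_0^2}+\sigma^2-2\theta_n\sigma^2\Big)+O_P(r_n).
\]
Since $r_n\rho_n\ll\sqrt m\sigma^2$, this is negative with probability tending to one. By (A6), $\Prob(\Phi(S)=0)\to1$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}

First let $\cK$ be a polytope. By \eqref{eq:deriv} there is a unique $t(z)$ with $t\|x_t\|=z$, and it is continuous in $z$. We have $x_{t(z)}=(\tilde w,\sigma)$, where $\tilde w=(\tilde\mu(z)-\mu_0)/\sqrt n$.

Integrate against a test function of $z$, substitute $dz=c\|x_t\|\,dt$, and use \eqref{eq:steiner}. For bounded $H$ and almost every $z$, this gives
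\begin{equation}\label{eq:atz}
\E H(x_{t(z)},p_{t(z)})=\sum_k\int H\,c\,z^ke^{-z^2/2+zy}\,dM_k.
\end{equation}

At $t(z)$ we have $y=z-\ip x{\bar h}/\|x\|$, so $\zeta<z$ implies $y>0$. Conversely, if $y>0$, then for all $x'\in D$,
\[
\ip{\bar h}{x'}=t\ip x{x'}+\ip p{x'}\le z\|x'\|+\ip px<z\|x'\|.
\]
Thus $\{y>0\}=\{\zeta<z\}$.

Let $\phi$ be continuous with compact support. Take $H=\phi(x)\one_{y>0}$ in \eqref{eq:atz} and expand $e^{zy}$. Since $f_{m+1}(z^2)=z^{m-1}e^{-z^2/2}/(2\iota_m)$, Proposition \ref{prop:nu} yields
\begin{equation}\label{eq:exactphi}
\E[\phi(x_{t(z)});\zeta<z]=\sum_{m\ge1}f_{m+1}(z^2)\,\E_m[\phi(\hat x);\cE].
\end{equation}
By homogeneity, $\zeta$ has no atom in $(0,\infty)$. So both sides are continuous in $z$, and \eqref{eq:exactphi} holds for all $z>0$.

Now take $H=(-1)^ke^{-2zy}\phi(x)\one_{y>0}$, where $k$ is the dimension of the face. The right side of \eqref{eq:atz} becomes the series in \eqref{eq:exactphi} with signs $(-1)^{m-1}$. The point $x_{t(z)}$ does not depend on $h_0$. Given $h$, the variable $y$ is therefore Gaussian with standard deviation $\sigma/\|x_{t(z)}\|$. If $|\phi|\le\one_{\ball(\rho)}$, it follows that
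\begin{equation}\label{eq:altphi}
\Big|\sum_m(-1)^mf_{m+1}(z^2)\,\E_m[\phi(\hat x);\cE]\Big|\le\frac\rho{\sigma\sqrt{2\pi}}\int_0^\infty e^{-2zy}\,dy\le\frac\rho{\sigma z}.
\end{equation}
This too extends to all $z$ by continuity. In addition, \eqref{eq:rec1} shows that $\E_m[\psi(\|\hat x\|);\cE]\le\E_{m+2}[\psi(\|\hat x\|);\cE]$.

For general $\cK$ we use the polytopes $\cK_j$. A test function is read as $0$ when its argument does not exist. The following hold almost surely.
\begin{itemize}
\item $\one_{\cE^{(j)}}\to\one_\cE$. Indeed, the boundary of the convex set $G\cK$ is Lebesgue null, and each interior point lies in $G\cK_j$ for large $j$.
\item On $\cE$, $\phi(\hat x^{(j)})\to\phi(\hat x)$. Indeed, $\|\hat w^{(j)}\|\to\hat r_-=\hat r_+$ by Lemmas \ref{lem:approx} and \ref{lem:unique}, and every limit point of $\hat w^{(j)}$ is a minimizer.
\item $\zeta^{(j)}\uparrow\zeta$, and $\zeta\ne z$.
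\item $\phi(\tilde w^{(j)},\sigma)\to\phi(\tilde w,\sigma)$. Indeed, the functions $(\sigma^2+e^{(j)}(\tau)^2)/\tau^2$ converge pointwise to a strictly decreasing function. The roots at level $z^2$ converge to its root if there is one. Otherwise they tend to infinity, and so does $\|\tilde w^{(j)}\|$.
\end{itemize}
Since $\sum_mf_{m+1}(z^2)<\infty$, dominated convergence extends \eqref{eq:exactphi}, \eqref{eq:altphi} and the monotonicity in $m$ to $\cK$. The first of these gives \eqref{eq:exact}. Letting the test functions decrease to the indicator of a closed ball gives \eqref{eq:parity}. \qed

\subsection{Proof of Theorem \ref{thm:limit}}

By (A1), $0\le e(b\tau)-e(\tau)\le(b-1)e(\tau)$ for $b\ge1$. Also $e_n/\rho_n\to\mathsf s$ in probability. These facts give $0\le\kappa\le\mathsf s$. They show that \eqref{eq:seqlimit} persists when $v$ is replaced by $v+o(1)$ on the left side. They also show that the case $v=0$ suffices when $\mathsf s=0$.

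Fix $\lambda,v\in\R$. Put $r=r_n+\lambda\tau_n$ and $z=\sqrt m+v$. By Lemma \ref{lem:nonint}, $\Prob(\cE)\to1$. Since $\zeta$ is $1$-Lipschitz in $\bar h$, the same lemma gives $\Prob(\zeta<z)\to1$. Furthermore,
\[
\{\|\tilde w\|\le r\}=\big\{e(\sqrt{r^2+\sigma^2}/z)\le r\big\},\qquad
\frac{\sqrt{r^2+\sigma^2}}z=\tau_n\Big(1+\frac{\mathsf s\lambda-v+o(1)}{\sqrt m}\Big).
\]
So \eqref{eq:exact}, \eqref{eq:parity} and \eqref{eq:seqlimit} give
\begin{equation}\label{eq:smooth}
\sum_{j\ge1,\ j\equiv m\ (2)}2f_{j+1}(z^2)\,\mathsf P_j(r)\to\Prob\big(U\le(1-\kappa\mathsf s)\lambda+\kappa v\big),
\end{equation}
provided that the argument on the right is not an atom of $U$. For $r<0$ we read $\mathsf P_j(r)=0$.

We have $2f_{j+1}(z^2)=\Prob(\chi_{j-1}\le z)-\Prob(\chi_{j+1}\le z)$. By telescoping and the central limit theorem, the weights in \eqref{eq:smooth}, placed at the points $\sqrt j-\sqrt m$, converge weakly to $\cN(v,1/2)$.

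By \eqref{eq:parity} there is a nondecreasing function $F_n:\R\to[0,1]$ with $F_n(\sqrt j-\sqrt m)=\mathsf P_j(r)$ for $j\equiv m$ modulo $2$. Let $F$ be any subsequential limit given by Helly's theorem. Then, under the same proviso,
\[
\E F(v+N/\sqrt2)=\Prob\big(U\le(1-\kappa\mathsf s)\lambda+\kappa v\big).
\]

Suppose that $\kappa=0$ and that $\lambda$ is not an atom of $U$. Letting $v\to\pm\infty$ shows that $F\equiv\Prob(U\le\lambda)$. Hence $\mathsf P_m(r)=F_n(0)\to\Prob(U\le\lambda)$.

Suppose that $\kappa>0$. Then $F$ agrees, at its continuity points, with the distribution function of a random variable $W$ such that
\[
W+N/\sqrt2\overset d=\{U-(1-\kappa\mathsf s)\lambda\}/\kappa.
\]
So $T=\lambda+\kappa W/(1-\kappa\mathsf s)$ satisfies \eqref{eq:deconv}. By characteristic functions, this determines the law of $T$, independently of $\lambda$ and of the subsequence. If $\lambda$ is not an atom of $T$, then $F$ is continuous at $0$. Hence $\mathsf P_m(r)\to F(0)=\Prob(T\le\lambda)$. \qed

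\section{Proofs for Section \ref{sec:ex}}\label{sec:exproof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Here $\lrt=\err$ and $\E\,\err(\omega)=n\omega^2/2$. With $\beta=n/(2m)$, we get $\theta_n=0$, $r_n^2=\sigma^2\beta/(1-\beta)$ and $\fN_n^2=n(1-\beta)^2/2$.

Fix a set of $k<m$ coordinates. It is the support of the LSE, with $\cE$ holding, exactly when two conditions are met. The least squares coefficients on these coordinates must be positive. The other $n-k$ columns must have nonpositive inner products with the residual. By symmetry this event has probability $2^{-n}$. Given it, (A3) shows that $\|\hat w\|^2/\sigma^2\overset d=\chi_k^2/\chi_{m-k+1}^2$. By (A4), this ratio is at most $k/(m-k)$ with probability at least $1/4$.

Let $\eta=4\epsilon(1-\beta)\le1$. If $k\le(1-\eta)n/2$, then
\[
\frac k{m-k}\le\frac\beta{1-\beta}\Big(1-\frac{4\epsilon}{1+4\epsilon\beta}\Big)\le(1-2\epsilon)\frac{r_n^2}{\sigma^2}<(1-\epsilon)^2\frac{r_n^2}{\sigma^2}.
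\]
The probability in question is therefore at least
\[
\tfrac14\,\Prob\big(\mathrm{Bin}(n,1/2)\le(1-\eta)n/2\big)\ge C^{-1}e^{-Cn\eta^2},
\]
by the standard lower bound for binomial tails. Finally, $n\eta^2=32\epsilon^2\fN_n^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clt}]
We have $\err(\omega)=\sum_i\max(\omega h_i,-u)^2$. Hence $r_n^2=\omega^2\E W^2$, $\sigma^2=\omega^2(\delta-\E W^2)$ and $\mathsf s^2=\E W^2/\delta$. Since $\E[h_1W]=\Prob(h_1>-u/\omega)$,
\[
\theta_n=\frac{\Prob(h_1>-u/\omega)-\E W^2}{\delta-\E W^2}<1.
\]
The derivative of $\E\,\err$ at $\omega$ is $2n\omega a$. The Lindeberg theorem and the delta method give \eqref{eq:seqlimit} with
\[
U\sim\cN\Big(0,\frac{\var(W^2)}{4\E W^2}\Big),\qquad\kappa=\frac a{\sqrt{\delta\,\E W^2}}.
\]
By Theorem \ref{thm:limit}, $T$ is a centered Gaussian with variance $(\var U-\kappa^2/2)/(1-a/\delta)^2$. The statistic in the proposition converges weakly to $2\omega^2(\E W^2)^{1/2}\,T$, which has the stated variance.
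\end{proof}

\appendix

\section{Some technical tools}

Statement numbers in \cite{Han} refer to its arXiv version. Besides Gaussian concentration and the Gaussian Poincar\'e inequality, we use the following facts.

\begin{itemize}
\item[(A1)] For every $h$, $\err(\omega)$ is nondecreasing and $\err(\omega)/\omega^2$ is nonincreasing in $\omega>0$ \cite[Lemma 4.1]{Han}. For $K\ne\{\mu_0\}$, equation \eqref{eq:fp} has a positive solution if and only if $m>\delta_K$, and the solution is unique \cite[Proposition 2.1]{Han}.

\item[(A2)] The variances of $\err(\omega)$ and $\lrt(\omega)$ are at most $4\omega^2\,\E\,\err(\omega)$ \cite[Propositions 4.3 and 4.7]{Han}.

\item[(A3)] Let $G_L$ be a standard Gaussian map from a $k$-dimensional space $L$ to $\R^m$, where $1\le k\le m$, and let $V$ be its range. Given $V$, the law of $G_L$ is invariant under isometries of $V$. For $\gamma\in V$, the vector $G_L^{-1}\gamma$ is then distributed as $\|\gamma\|/\chi_{m-k+1}$ times a uniform unit vector of $L$. This follows from the polar decomposition, because the diagonal entries of $(G_L^\top G_L)^{-1}$ are distributed as $1/\chi_{m-k+1}^2$.

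\item[(A4)] For $j\ge1$, the median of $\chi_j^2$ lies in $(j-2/3,\,j)$ \cite{CR}.

\item[(A5)] For a standard Gaussian $m\times d$ matrix $A$ and a set $S$ of unit vectors,
\[
\E\inf_{x\in S}\|Ax\|\ge\E\chi_m-\E\sup_{x\in S}\ip{\bar h}x;
\]
see \cite{Gor}.

\item[(A6)] (CGMT, \cite[Theorem 6.1]{TAH}.) Fix $\xi$ and a compact set $S\subset\R^n$. With $g\sim\cN(0,I_m)$, let
\[
\Phi(S)=\min_{w\in S}\|\xi-Gw\|,\qquad\Phi^{\rm a}(S)=\min_{w\in S}\big(\big\|\xi-\|w\|g\big\|-\ip hw\big)_+.
\]
Then $\Prob(\Phi(S)\le t)\le2\Prob(\Phi^{\rm a}(S)\le t)$ for all $t$. If $S$ is convex, then also $\Prob(\Phi(S)\ge t)\le2\Prob(\Phi^{\rm a}(S)\ge t)$.
\end{itemize}

\end{document}
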